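\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Dimension-free limit theorems for Bessel processes]{Dimension-free limit theorems for Bessel processes of type A at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bessel processes of type $A_{N-1}$ with multiplicity $k$ are Dyson Brownian motions with $\beta=2k$. By results of Andraus, Voit, and Woerner, they freeze for $k\to\infty$ and fixed $N$ along a deterministic path, with Gaussian fluctuations. We prove that this two-term expansion approximates every particle up to an error of the order of its local spacing divided by $k$. The constant is independent of the dimension, the time, the particle, and the starting point, and $k$ need not be large. As a consequence we obtain one central limit theorem, with a rate and an explicit variance, which contains both the freezing limit, uniformly in $N$, and a version of Gustavsson's theorem for the sum of a Gaussian and an arbitrary Hermitian matrix.
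\end{abstract}

\maketitle

\section{Introduction}

Multivariate Bessel processes are diffusions on Weyl chambers which model particle systems of Calogero--Moser--Sutherland type; see \cite{CGY} for the general theory. This paper is concerned with the root system $A_{N-1}$, $N\ge2$. Here the state space is
\[C_N^A:=\{x\in\mathbb R^N:\ x_1\ge\dots\ge x_N\},\]
there is one multiplicity $k>0$, and the process $(X_{t,k})_{t\ge0}$ solves
\begin{equation}\label{SDE}
dX_{t,k}=dB_t+kH(X_{t,k})\,dt,\qquad H_i(x):=\sum_{j\ne i}\frac1{x_i-x_j},
\end{equation}
where $B$ is a Brownian motion in $\mathbb R^N$. We start it in $\sqrt k\,x$ with $x\in C_N^A$ and put $\tilde X_{t,k}:=X_{t,k}/\sqrt k$. This is Dyson's Brownian motion with $\beta=2k$. For $k=1/2,1,2$, the vector $\tilde X_{t,k}$ is distributed like the spectrum of
\begin{equation}\label{matrix}
\operatorname{diag}(x)+\sqrt t\,\mathcal G,
\end{equation}
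where $\mathcal G$ is a GOE, GUE, or GSE matrix with $E|\mathcal G_{12}|^2=1$.

Let us describe what is known in the freezing regime $k\to\infty$. Let $x$ be an interior point of $C_N^A$, and let $\phi(t,x)$ solve $\dot\phi=H(\phi)$ with $\phi(0,x)=x$. Andraus and Voit \cite{AV} proved that $\tilde X_{t,k}=\phi(t,x)+O(1/\sqrt k)$. Voit and Woerner \cite{VW} refined this to
\begin{equation}\label{expansion}
\tilde X_{t,k}=\phi(t,x)+W_t/\sqrt k+O(1/k),
\end{equation}
where $W$ is the Gaussian process with $W_0=0$ and
\begin{equation}\label{SDE-W}
dW^i_t=dB^i_t+\sum_{j\ne i}\frac{W_t^j-W_t^i}{(\phi_i(t,x)-\phi_j(t,x))^2}\,dt .
\end{equation}
For $x=0$, the corresponding weak limit goes back to Dumitriu and Edelman \cite{DE}. The proofs in \cite{AV,VW} use the Lipschitz constant of $H$ along $\phi$. Their bounds grow exponentially with $t$ divided by the square of the smallest gap, and thus give no useful information for large systems.

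There is evidence that \eqref{expansion} has a much wider range. Simulations show that large-$\beta$ expansions are accurate even for $\beta=1$; see \cite{DE,EPS,GK}. Moreover, for $x=0$ the process $W$ has an edge limit as $N\to\infty$ \cite{AHV,GK}. Gorin and Kleptsyn expect in \cite[Remark 1.3]{GK} that this iterated limit is also the joint limit, and they raise the question of general starting points. One would therefore like to know how the error in \eqref{expansion} really depends on $N$, $t$, and $x$.

It turns out that it is controlled by a single length, the \emph{local spacing}
\begin{equation}\label{def-l}
\ell_a(t,x):=\Bigl(\frac1t+\sum_{b\ne a}\frac1{(\phi_a(t,x)-\phi_b(t,x))^2}\Bigr)^{-1/2}
\end{equation}
of the $a$-th particle. This is smaller than the distance from $\phi_a(t,x)$ to its nearest neighbor. For $x=0$ and $t=1$ it has the order $N^{-1/2}$ in the bulk and $N^{-1/6}$ at the edge. Our main result, Theorem \ref{main}, states that for $k\ge k_0>0$ and $p<\infty$,
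\begin{equation}\label{main-intro}
\Bigl\|\tilde X^a_{t,k}-\phi_a(t,x)-\frac{W^a_t}{\sqrt k}\Bigr\|_{L^p}\le C(p,k_0)\,\frac{\ell_a(t,x)}k
\end{equation}
for \emph{all} $N$, $a$, $t>0$, and $x\in C_N^A$, including the boundary. Hence, after normalization by the standard deviations, $k$ and $N$ may tend to $\infty$ at arbitrary rates and from arbitrary starting points. For fixed $k$, \eqref{main-intro} couples all particles at all times with one Gaussian process, each up to a bounded number of spacings in $L^p$. This holds in the bulk, at edges and cusps, and for outliers alike.

We also determine the variance of $W^a_t$. It equals $\frac16\ell_a^2\ln(2+\Lambda_a)+O(\ell_a^2)$ with an explicit number $\Lambda_a\in[0,2N]$, see \eqref{def-Lambda}, which for $x=0$ has the order $\min(a,N+1-a)$. By Theorem \ref{CLT}, each standardized particle is normal up to an error
\[O\bigl((k\ln(2+\Lambda_a))^{-1/2}\bigr).\]

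We next compare this with the random matrix literature, where $k$ is fixed. Central limit theorems (CLTs) for single eigenvalues are due to Gustavsson \cite{G} for the GUE. They were extended to Wigner matrices, $\beta$-ensembles, and Wigner-type matrices in \cite{LS,BMP,LLS}, always under regularity assumptions on the spectral density. For Dyson's Brownian motion from general initial data, rigidity and confinement bounds are proved in \cite{HL,AH,HX}, and \cite{HL} contains a mesoscopic CLT for locally regular data. We are not aware of an earlier result which describes the fluctuations of every particle down to its own spacing without assumptions on $x$, even for $k=1$.

The proof applies It\^o's formula to $\phi(t-s,\tilde X_{s,k})$. This is a stochastic Alekseev--Gr\"obner formula, and it is related to the martingales of \cite{KVW}. It reduces \eqref{main-intro} to estimates for the derivatives of $\phi$ with respect to $x$. The central fact is that the Jacobian of $\phi$ is always comparable, with absolute constants, to a Cauchy kernel. For regular data, the analogous kernel along the random path is the subject of the homogenization theory of \cite{BEYY,LSY,B,LX}. We also borrow the monotonicity of the gap dynamics from Tsai \cite{T}, and a curve of saddle points from Biane \cite{Bi}. Saddle point methods of this kind are standard for \eqref{matrix} with $k=1$; see \cite{J}.

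The only result on Bessel processes which enters the proofs is the following one; see \cite[Theorem 3.1]{CL} and also \cite{CGY}.

\begin{theorem}\label{existence}
For $k>0$ and each starting point in $C_N^A$, \eqref{SDE} has a unique strong solution with continuous paths in $C_N^A$. Almost surely, $\int_0^t|X_{s,k}^i-X^j_{s,k}|^{-1}ds<\infty$ for all $t$ and $i\ne j$. In particular, the time spent on the boundary has measure zero.
\end{theorem}

The plan of the paper is the following. Section 2 contains the Cauchy bounds for the dynamical system, and Section 3 sharpens them by a saddle point analysis. Section 4 treats the Gaussian process. We prove \eqref{main-intro} in Section 5 and the CLT in Section 6.

Unless stated otherwise, $c,C>0$ and the constants in $O(\cdot)$ and $\asymp$ are absolute. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_p$ for the $L^p$-norm of a random variable, $\partial_j:=\partial/\partial x_j$, and $\Delta:=\sum_j\partial_j^2$.

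\section{The dynamical system for the root system $A_{N-1}$}

We use the classical description of $\phi$ by the backward heat flow of polynomials. Let $T_\tau:=\exp(-\frac\tau2\frac{d^2}{du^2})$. For $x\in\mathbb R^N$ and $\tau>0$ put
\[P(u):=\prod_{j=1}^N(u-x_j),\qquad Q:=T_\tau P,\qquad R_j:=T_\tau\Bigl(\frac{P}{u-x_j}\Bigr).\]
As $T_\tau(uF)=(u-\tau\frac d{du})T_\tau F$, we have
\begin{equation}\label{QR}
Q=(u-x_j)R_j-\tau R_j'.
\end{equation}
If $R_j$ has simple real zeros $\zeta_1>\dots>\zeta_{N-1}$, then $Q/R_j=u-x_j-\tau\sum_c(u-\zeta_c)^{-1}$ increases from $-\infty$ to $\infty$ on each of the $N$ complementary intervals. By induction on $N$, the zeros $z_b$ of $Q$ are thus real and simple, with $z_1>\zeta_1>z_2>\dots>z_N$.

We define $\phi(\tau,x):=(z_1,\dots,z_N)$. This function is analytic on $(0,\infty)\times\mathbb R^N$, symmetric in $x$, and continuous up to $\tau=0$, where $\phi(0,x)=x$ for $x\in C_N^A$. It satisfies $\phi(\tau,\phi(s,x))=\phi(\tau+s,x)$ and $\dot z_b=Q''(z_b)/(2Q'(z_b))=H_b(z)$. So it extends the solution from the introduction to all starting points.

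Since $\partial_jQ=-R_j$ and $\sum_jR_j=Q'$, the Jacobian $J_{bj}:=\partial_j\phi_b(\tau,x)$ satisfies
\[J_{bj}=\frac{R_j(z_b)}{Q'(z_b)},\qquad \sum_jJ_{bj}=1,\qquad \frac{R_j(u)}{Q(u)}=\sum_b\frac{J_{bj}}{u-z_b}.\]
We now fix an index $a$ and abbreviate $J_j:=J_{aj}$. Evaluating $Q/R_j$ and its derivative in $z_a$, we get
\begin{equation}\label{zeta}
z_a-x_j=\tau\sum_c\frac1{z_a-\zeta_c},\qquad \frac1{J_j}=1+\tau\sum_c\frac1{(z_a-\zeta_c)^2}.
\end{equation}
In particular, $J:=(J_1,\dots,J_N)$ is a probability vector with positive entries. The following functions of $(\tau,x)$ will be used throughout:
\begin{gather*}
D_m:=\sum_{b\ne a}(z_a-z_b)^{-m},\qquad \ell:=(1/\tau+D_2)^{-1/2},\qquad n:=\tau/\ell^2=1+\tau D_2,\\
w:=z_a-\tau D_1,\qquad v:=\tau/\ell=n\ell,\qquad y_j:=w-x_j,\qquad r_j:=(y_j^2+v^2)^{1/2},\\
G:=\|J\|^2,\qquad \nu:=1+n^2G.
\end{gather*}
When several particles occur, we write $w_a$, $D_{m,a}$, and so on. Note that $|z_a-z_b|\ge\ell$ for $b\ne a$, and that $|D_m|\le\ell^{-m}$ for $m\ge2$.

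\begin{lemma}\label{gaps}
Each gap $g_a:=z_a-z_{a+1}$ satisfies
\[\frac{\dot g_a}{g_a}=\frac2{g_a^2}-\sum_{b\ne a,a+1}\frac1{(z_a-z_b)(z_{a+1}-z_b)}\le\frac1{2\tau}.\]
In particular, $w_1>w_2>\dots>w_N$.
\end{lemma}

\begin{proof}
The identity follows from $\dot z=H(z)$. For the inequality we may assume, by symmetry and continuity, that $x$ is an interior point of $C_N^A$. The identity shows that $\dot g_a$ is a nondecreasing function of each of the other gaps. The linearized system for the gaps thus has nonnegative off-diagonal coefficients and preserves nonnegativity. Hence the derivative of $\lambda\mapsto g_a(\tau,\lambda x)$ in $\lambda=1$ is nonnegative. As $g_a(\lambda^2\tau,\lambda x)=\lambda g_a(\tau,x)$, this derivative equals $g_a-2\tau\dot g_a$. Finally, $w_a-w_{a+1}=g_a-\tau\dot g_a>0$.
\end{proof}

We can now compare $J$ with the Cauchy kernel with center $w$ and width $v$. For fixed $j$ we put $S_m:=\sum_{b\ne a}J_{bj}(z_a-z_b)^{-m}$.

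\begin{proposition}\label{cauchy}
For all $N,\tau,x,a,j$,
\[\frac{c\,\tau}{r_j^2}\le J_j\le\frac\tau{r_j^2},\qquad S_1=\frac{y_jJ_j}\tau,\qquad |S_m|\le \frac{CJ_j}{\ell^m}\quad(m\ge2).\]
\end{proposition}

\begin{proof}
By \eqref{QR}, $f:=R_j/Q$ solves $(u-x_j-\tau Q'/Q)f-\tau f'=1$. For $u=z_a+h$,
\begin{align}
f&=J_j/h+S_1-S_2h+S_3h^2-S_4h^3+\dots,\label{laurent}\\
u-x_j-\tau Q'/Q&=-\tau/h+y_j+nh-\tau D_3h^2+\dots.\notag
\end{align}
The coefficients of $h^{-1},h^0,h^1$ yield
\begin{equation}\label{three}
\tau S_1=y_jJ_j,\qquad 2\tau S_2+\frac{r_j^2J_j}\tau=1,\qquad y_j\Bigl(S_2-\frac{J_j}{\ell^2}\Bigr)=-3\tau S_3-\tau D_3J_j.
\end{equation}
As $S_2\ge0$, the second equation gives $J_j\le\tau/r_j^2$. It remains to prove
\begin{equation}\label{S2}
S_2\le CJ_j/\ell^2.
\end{equation}
Indeed, the lower bound for $J_j$ then follows from the second equation, and $|S_m|\le S_2\ell^{2-m}$ for $m\ge2$.

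If $|y_j|\ge6v$, the third equation gives $S_2-J_j/\ell^2\le S_2/2+J_j/(6\ell^2)$ and thus \eqref{S2}.

Let now $|y_j|\le6v$. Let $\delta_+,\delta_-\in(0,\infty]$ be the distances from $z_a$ to the nearest zeros of $R_j$ above and below. By interlacing, the remaining zeros $\zeta_c$ have distance at least $\ell$ from $z_a$, and the sum of $(z_a-\zeta_c)^{-2}$ over them is at most $D_2$. Suppose that $\delta_+,\delta_-\le\ell/2$. Then Lemma \ref{gaps}, applied to the zeros of $R_j$, gives
\[2/(\delta_++\delta_-)^2\le1/(2\tau)+2D_2<2/\ell^2,\]
a contradiction. Hence $\min(1/\delta_+,1/\delta_-)\le2/\ell$. Moreover, by \eqref{zeta},
\[y_j/\tau=\sum_c(z_a-\zeta_c)^{-1}-\sum_{b\ne a}(z_a-z_b)^{-1}=p_--p_+,\]
where $p_-$ and $-p_+$ collect the terms below and above $z_a$. The $p_\pm$ are alternating sums with decreasing terms, so $1/\delta_\pm-1/\ell\le p_\pm\le1/\delta_\pm$. It follows that $|1/\delta_+-1/\delta_-|\le7/\ell$ and thus $1/\delta_\pm\le9/\ell$. Now \eqref{zeta} shows that $1/J_j\le Cn$. As $S_2\le1/(2\tau)=1/(2n\ell^2)$, \eqref{S2} follows.
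\end{proof}

We shall often use the consequences
\begin{equation}\label{basic}
n\le N,\qquad G\le\frac1n,\qquad \frac{J_j}\ell\le\frac1{r_j},\qquad \sum_jJ_j^2r_j^2\le\tau,\qquad \sum_j\frac1{r_j^2}\le\frac C\tau .
\end{equation}

\begin{lemma}\label{derivatives}
We have $\partial_jJ_j=2y_jJ_j^2/\tau$, and therefore
\begin{equation}\label{laplace}
\Delta\phi_a=\frac2\tau\sum_jy_jJ_j^2,\qquad |\Delta\phi_a|\le\min\Bigl(\frac\ell\tau,\ 2\sqrt{G/\tau}\Bigr).
\end{equation}
Moreover, for $i\ne j$ the estimates
\begin{equation}\label{four}
|\partial_jw|\le\chi\, nJ_j,\quad |\partial_jD_2|\le\frac{\chi J_j}{\ell^3},\quad |\partial_j^2D_2|\le\frac{\chi J_j}{\ell^3r_j},\quad |\partial_iJ_j|\le\frac{\chi J_iJ_jr_j}\tau
\end{equation}
hold with $\chi=C$.
\end{lemma}

\begin{proof}
As $R_j$ does not depend on $x_j$, we have $\partial_jf=f^2$. Hence $F(h):=f(z_a+h)$ satisfies $\partial_jF=F^2+J_jF'$, and \eqref{laurent} gives
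\[\partial_jJ_j=2J_jS_1,\qquad \partial_jS_3=S_2^2+2S_1S_3-5J_jS_4.\]
This proves the first claim. The bounds in \eqref{laplace} follow from $|y_j|J_j\le\ell/2$ and from the Cauchy--Schwarz inequality. Next, $\partial_jD_m=m(S_{m+1}-J_jD_{m+1})$, which is $O(J_j\ell^{-m-1})$ for $m=1,2,3$. This yields the first two estimates in \eqref{four}. The third one follows from
\[\partial_j^2D_2=2(\partial_jS_3-2J_jS_1D_3-J_j\partial_jD_3),\]
since $|S_1|\le1/r_j$ and $J_j/\ell\le1/r_j$.

For the last one, note that $\partial_i\zeta_c>0$, as this is an entry of a Jacobian for $N-1$ particles. Differentiating the first equation in \eqref{zeta} we get $\tau\sum_c\partial_i\zeta_c\,(z_a-\zeta_c)^{-2}=J_i/J_j$. The second equation gives $|z_a-\zeta_c|\ge\sqrt{\tau J_j}$ and
\[\Bigl|\partial_i\frac1{J_j}\Bigr|\le2\tau\sum_c\frac{J_i+\partial_i\zeta_c}{|z_a-\zeta_c|^3}\le\frac{4J_i}{J_j\sqrt{\tau J_j}}\le\frac{CJ_ir_j}{\tau J_j}.\qedhere\]
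\end{proof}

\section{Saddle point estimates for the dynamical system}

By Proposition \ref{cauchy}, $\nu\asymp1+\sum_j(v/r_j)^4$. So $\nu$ roughly counts the $x_j$ within distance $v$ of $w$. In this section we show that \eqref{four} improves by a factor $1/\nu$. Following \cite{Bi}, we put
\[Z(u):=u+\tau\sum_j\frac1{u-x_j},\qquad \mathcal C:=\Bigl\{\omega:\ \Im\omega>0,\ \tau\sum_j|\omega-x_j|^{-2}=1\Bigr\}.\]
Then $\mathcal C$ is the part of the upper half plane on which $Z$ is real. For $\omega=\xi+i\eta\in\mathcal C$ let $\rho_j:=|\omega-x_j|$. We have $|Z'(\omega)|\le2$ and
\begin{equation}\label{Zprime}
\Re Z'(\omega)=2\tau\eta^2\sum_j\rho_j^{-4},\qquad \Im Z'(\omega)=2\tau\eta\sum_j(\xi-x_j)\rho_j^{-4}.
\end{equation}
We define
\begin{equation}\label{def-Lambda}
\Lambda(\omega):=\frac{\eta^2}\tau|Z'(\omega)|\le2N,\qquad \Lambda_{\rm re}(\omega):=\frac{\eta^2}\tau\Re Z'(\omega)=2\sum_j\frac{\eta^4}{\rho_j^4}.
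\end{equation}
For real $z$, the equation $Z(u)=z$ has a real root between any two consecutive distinct $x_j$, and hence at most one root in the upper half plane. We put $\Lambda_a=\Lambda_a(\tau,x):=\Lambda(\omega)$ if there is such a root $\omega$ for $z=\phi_a(\tau,x)$, and $\Lambda_a:=0$ otherwise. As $\Lambda\le2\eta^2/\tau$, the function $\Lambda_a$ is continuous.

\begin{lemma}\label{distortion}
For $\omega\in\mathcal C$ and $|u-\omega|\le\eta/2$ we have $|Z'(u)/Z'(\omega)-1|\le C|u-\omega|/\eta$.
\end{lemma}

\begin{proof}
On this disc, $|Z'''|\le C\tau\sum_j\rho_j^{-4}\le C|Z'(\omega)|/\eta^2$. By the definition of $\mathcal C$,
\[Z'(\omega)=2i\eta\tau\sum_j(\omega-x_j)^{-2}(\bar\omega-x_j)^{-1}.\]
Hence $|i\eta Z''(\omega)-Z'(\omega)|\le4\tau\eta^2\sum_j\rho_j^{-4}$, so that $|Z''(\omega)|\le3|Z'(\omega)|/\eta$.
\end{proof}

Thus, for a small absolute constant $c$ and $L:=c\eta|Z'(\omega)|=c\tau\Lambda/\eta$, the function $Z$ has a holomorphic inverse $z\mapsto\omega(z)$ on $|z-Z(\omega)|\le2L$ with $|\omega(z)-\omega|\le\eta/2$ and $|Z'(\omega(z))|\asymp|Z'(\omega)|$. We call the real interval $|z-Z(\omega)|\le L$ the \emph{window} of $\omega$. On the window we have $\omega(z)\in\mathcal C$ and $|\omega''(z)|\le C\eta/L^2$, and the values of $\eta,\Lambda,\Lambda_{\rm re}$ are comparable with those at $\omega$.

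Let $\Gamma$ be a contour in the upper half plane which starts on the real axis and ends with a vertical ray. For $z\in\mathbb R$ put
\[I[\psi]:=\int_\Gamma\psi(u)P(u)e^{(u-z)^2/(2\tau)}du.\]
For a polynomial $F$, $T_\tau F(z)$ is the mean of $F(z+i\sqrt\tau\mathcal N)$ with $\mathcal N$ standard normal. Cauchy's theorem and reflection therefore give
\begin{equation}\label{integral}
T_\tau(\psi P)(z)=\sqrt{2/(\pi\tau)}\,\Im I[\psi]\qquad\text{if $\psi P$ is a real polynomial.}
\end{equation}
We write $\Phi(u):=\sum_j\ln(u-x_j)+(u-z)^2/(2\tau)$, so that $\tau\Phi'=Z-z$, and
\[\langle\psi\rangle:=\frac{I[\psi]}{I[1]},\qquad q(u):=\frac{u-\omega}\eta,\qquad q_j(u):=\frac{\omega-x_j}{u-x_j}.\]
Below, ``large'' means larger than a suitable absolute constant.

\begin{lemma}\label{saddle}
Let $\omega\in\mathcal C$ with $\Lambda=\Lambda(\omega)$ large, and let $z=Z(\omega)$. Then $\Gamma$ can be chosen such that
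\[I[1]=i\sqrt{2\pi\tau/Z'(\omega)}\;e^{\Phi(\omega)}\bigl(1+O(1/\Lambda)\bigr),\]
and $\langle q^m\prod_{j\in A}q_j\rangle=O(1/\Lambda)$ for $1\le m\le5$ and all sets $A$ of at most two indices.
\end{lemma}

\begin{proof}
Let $\psi=q^m\prod_{j\in A}q_j$ with $0\le m\le5$. Let $\alpha$ be the unit vector with $\arg\alpha=(\pi-\arg Z'(\omega))/2$. The middle part of $\Gamma$ is the segment $u=\omega+\eta\alpha s$, $|s|\le s_0$, with a small absolute constant $s_0$. By Lemma \ref{distortion},
\[\Phi(u)-\Phi(\omega)=-\Lambda\bigl(s^2/2+bs^3+O(s^4)\bigr),\qquad \psi(u)=\psi(\omega)+b's+O(s^2)\]
with $b,b'=O(1)$. We expand the exponential. As the odd terms cancel, the segment contributes
\[\eta\alpha\sqrt{2\pi/\Lambda}\;e^{\Phi(\omega)}\bigl(\psi(\omega)+O(1/\Lambda)\bigr),\qquad\text{where}\quad\eta\alpha/\sqrt{\Lambda}=i\sqrt{\tau/Z'(\omega)}.\]
At the endpoints $u_\pm$ we have $|e^{\Phi(u_\pm)}|\le e^{-c\Lambda}|e^{\Phi(\omega)}|$. We complete $\Gamma$ by vertical lines from the real axis to $u_-$ and from $u_+$ to infinity. It suffices to show that they contribute $O(\eta|e^{\Phi(u_\pm)}|)$.

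As $\Re Z'(\omega)>0$, the argument of $\alpha Z'(\omega)$ lies in $(\pi/4,3\pi/4)$. Hence $\pm\Im Z(u_\pm)\ge c\eta|Z'(\omega)|$. On a vertical line, with $y=\Im u$,
\[\partial_y\Re\Phi=-\frac{\Im Z(u)}\tau=y\,K(u),\qquad K(u):=\sum_j\frac1{|u-x_j|^2}-\frac1\tau,\]
and each term of $K$ is nonincreasing in $y$. Above $u_+$ we thus have $K\le-c\Lambda/\eta^2$ and $|\psi|\le C(y/\eta)^5$, which gives the claim there. Below $u_-$ we use $K(u_-)\ge0$ and obtain
\[K(u)\ge\sum_{j\in A}\bigl(|u-x_j|^{-2}-|u_--x_j|^{-2}\bigr).\]
Therefore $\partial_y\ln|e^\Phi\prod_{j\in A}q_j|\ge-2y/(\Im u_-)^2$, and so $|\psi e^\Phi|\le C|e^{\Phi(u_-)}|$ on this part.
\end{proof}

\begin{lemma}\label{regular}
Let $\omega=\xi+i\eta\in\mathcal C$ with $\Lambda=\Lambda(\omega)$ large.
\begin{enumerate}
\item[\rm(1)] Each subinterval of length $C\tau/\eta$ of the window contains a zero of $Q$.
\item[\rm(2)] If $Z(\omega)=z_a$, then
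\[w=\xi+O(\eta/\Lambda),\qquad 3v^2=\eta^2\bigl(1+O(1/\Lambda)\bigr),\qquad J_j=\tau\rho_j^{-2}\bigl(1+O(1/\Lambda)\bigr),\]
and \eqref{four} holds with $\chi=C/\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{integral} and Lemma \ref{saddle}, on the window
\[Q(z)=2\Re\bigl[Z'(\omega(z))^{-1/2}e^{\Phi(\omega(z))}(1+O(1/\Lambda))\bigr].\]
Here $|\arg Z'|<\pi/2$, and $\Im\Phi(\omega(z))$ has the total derivative $-\Im\omega(z)/\tau$. So $Q$ changes its sign on each such subinterval.

(2) As $Q(z_a)=0$, the number $I[1]$ is real. For real $h$, \eqref{integral} gives
\[Q(z_a+h)=\sqrt{2/(\pi\tau)}\,I[1]\,e^{h^2/(2\tau)+h(z_a-\xi)/\tau}\,\Im\bigl\langle e^{-h\eta(i+q)/\tau}\bigr\rangle.\]
We compare this with $Q(z_a+h)=hQ'(z_a)\exp(D_1h-D_2h^2/2+\dots)$, and we also apply \eqref{integral} to $R_j(z_a)$. With $\mu_m:=\Im\langle(i+q)^m\rangle$ this leads to
\begin{equation}\label{moments}
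w=\xi+\frac{\eta\mu_2}{2\mu_1},\qquad v^2=\eta^2\Bigl(\frac{\mu_2^2}{4\mu_1^2}-\frac{\mu_3}{3\mu_1}\Bigr),\qquad J_j=-\frac\tau{\eta\mu_1}\Im\Bigl\langle\frac1{u-x_j}\Bigr\rangle.
\end{equation}
By Lemma \ref{saddle}, $(\mu_1,\mu_2,\mu_3)=(1,0,-1)+O(1/\Lambda)$. Together with
\begin{equation}\label{resolvent}
\frac1{u-x_j}=\frac1{\omega-x_j}-\frac{\eta\,q\,q_j}{(\omega-x_j)^2}
\end{equation}
this proves the three asymptotic formulas. In particular, $\eta\asymp v$ and $\rho_j\asymp r_j$.

The identities \eqref{moments} remain true when $x$ varies slightly, $z=z_a$ moves along, and $\omega$ and $\Gamma$ are kept fixed. Let us replace $x_j$ by $x_j+\epsilon$. By \eqref{resolvent}, up to a factor independent of $u$, this multiplies the weight $Pe^{(u-z_a)^2/(2\tau)}$ by
\[\Pi_\epsilon:=\Bigl(1+\frac{\epsilon\eta\,q\,q_j}{(\omega-x_j)(\omega-x_j-\epsilon)}\Bigr)\exp\Bigl(-\frac{\eta\,(z_a(\epsilon)-z_a)}\tau\,q\Bigr).\]
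So $\langle\psi\rangle$ becomes $\langle\psi\Pi_\epsilon\rangle/\langle\Pi_\epsilon\rangle$. We have $z_a'(0)=J_j$ and $|z_a''(0)|\le2J_j/r_j$. The first and second derivatives of $\Pi_\epsilon$ in $\epsilon=0$ are therefore linear combinations of $q,\,qq_j,\,q^2,\,q^2q_j$ with coefficients $O(J_j/\ell)$ and $O(J_j/(\ell r_j))$, respectively. Lemma \ref{saddle} now gives, for $m\le3$ and $i\ne j$,
\[|\partial_j\mu_m|+|\partial_j\langle qq_i\rangle|\le\frac{CJ_j}{\ell\Lambda},\qquad |\partial_j^2\mu_m|\le\frac{CJ_j}{\ell r_j\Lambda}.\]
We insert this into \eqref{moments} and \eqref{resolvent}. As $v^2=\tau+\tau^2D_2$ and $1/\ell\le r_j/\tau$, we obtain \eqref{four} with $\chi=C/\Lambda$.
\end{proof}

\begin{proposition}\label{improved}
We always have $\nu\le C(1+\Lambda_a)$, and \eqref{four} holds with $\chi=C/\nu$.
\end{proposition}

\begin{proof}
By Lemmas \ref{derivatives} and \ref{regular} it suffices to prove the first claim, and we may assume that $\nu$ is large. As $1=\sum_jJ_j\le\tau\sum_jr_j^{-2}$, there is a point $\omega=w+i\eta\in\mathcal C$ with $\eta\ge v$. At this point,
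\[\Lambda\ge\Lambda_{\rm re}\ge2\sum_j(v/r_j)^4\ge2n^2G\ge\nu.\]
By Lemma \ref{regular}(1), the window of $\omega$ contains zeros $z_b\ge Z(\omega)+L/2$ and $z_c\le Z(\omega)-L/2$. On the window, $\Re\omega'(z)=\Re Z'/|Z'|^2\asymp\eta^2\Lambda_{\rm re}/(\tau\Lambda^2)$. Hence
\[\Re\omega(z_b)-w\ge c\eta\Lambda_{\rm re}/\Lambda,\qquad w-\Re\omega(z_c)\ge c\eta\Lambda_{\rm re}/\Lambda.\]
By Lemma \ref{regular}(2), $w_b$ and $w_c$ differ from these real parts by $O(\eta/\Lambda)$. As $\Lambda_{\rm re}$ is large, we get $w_b>w_a>w_c$, and Lemma \ref{gaps} yields $z_b>z_a>z_c$. So $z_a$ lies in the window, and $\Lambda_a\asymp\Lambda\ge\nu$.
\end{proof}

This implies that $J$ and $\Delta\phi_a$ are stable under perturbations of $x$. We measure a perturbation $\delta\in\mathbb R^N$ by the seminorm
\begin{equation}\label{Theta}
\Theta(\delta):=\max_j\frac{|\delta_j-\bar\delta|}{r_j}+\frac1{\ell\nu}\sum_jJ_j|\delta_j-\bar\delta|,\qquad \bar\delta:=\sum_jJ_j\delta_j,
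\end{equation}
where all coefficients are taken at $(\tau,x)$.

\begin{corollary}\label{stability}
For all $\delta\in\mathbb R^N$ and $x':=x+\delta$,
\begin{multline*}
\sqrt\tau\,\|J(\tau,x')-J(\tau,x)\|+\tau\,|\Delta\phi_a(\tau,x')-\Delta\phi_a(\tau,x)|\\
\le C\ell\min(1,\Theta(\delta))+2\bigl(\ell_a(\tau,x')-2\ell\bigr)_+.
\end{multline*}
\end{corollary}

\begin{proof}
By \eqref{basic} and \eqref{laplace}, the left side is at most $2\ell+2\ell_a(\tau,x')$. So we may assume that $\Theta:=\Theta(\delta)$ is less than a small absolute constant. By translation invariance we may also assume $\bar\delta=0$. We move along $x+\lambda\delta$, $0\le\lambda\le1$. As long as $w+iv$ has moved by at most $v/4$, each $r_j$ changes by a factor of at most $2$. By Proposition \ref{cauchy}, the $J_j$ and $\ell,n,\nu$ then stay comparable with their initial values. Lemma \ref{derivatives} and Proposition \ref{improved} give
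\[|\partial_\lambda w|+|\partial_\lambda v|\le C\Theta v,\qquad |\partial_\lambda y_j|\le C\Theta r_j,\qquad |\partial_\lambda J_j|\le C\Theta J_jr_j/v.\]
By the first estimate, this situation persists up to $\lambda=1$. From \eqref{basic} and \eqref{laplace} we conclude that $\|\partial_\lambda J\|\le C\Theta\sqrt\tau/v$ and $|\partial_\lambda\Delta\phi_a|\le C\Theta/v$.
\end{proof}

We finally integrate along a trajectory. The two integrals below will be the leading terms of the bias and of the variance.

\begin{proposition}\label{integrals}
Let $x\in C_N^A$, $t>0$, and $\ell_*:=\ell_a(t,x)$. Evaluate $\Delta\phi_a$ and $G$ at $(\tau,\phi(t-\tau,x))$. Then
\begin{gather*}
\int_0^t|\Delta\phi_a|\,d\tau\le C\ell_*,\\
c\ell_*^2\le\int_0^tG\,d\tau=\frac{\ell_*^2}6\ln\bigl(2+\Lambda_a(t,x)\bigr)+O(\ell_*^2).
\end{gather*}
\end{proposition}

\begin{proof}
All quantities are taken at $(\tau,\phi(t-\tau,x))$, and we write $\Lambda_\tau$ for $\Lambda_a$. The polynomial $Q$, its zeros, and the $D_m$ do not depend on $\tau$. We have
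\begin{equation}\label{n-lower}
n\ge\max(1,\tau/\ell_*^2),\qquad 1-1/n\le\ell^2/\ell_*^2\le1.
\end{equation}
Hence errors $O(\tau^{-1/2}n^{-1})$ in $\Delta\phi_a$ and $O(n^{-3/2})$ in $G$ integrate to $O(\ell_*)$ and $O(\ell_*^2)$. Fix a large absolute constant $\Lambda_0$ and let $\mathcal E:=\{\tau\in(0,t]:\Lambda_\tau\ge\Lambda_0\}$. Outside $\mathcal E$ we have $G\le C/n^2$ by Proposition \ref{improved}, so by \eqref{laplace} this part is negligible.

\emph{Step 1: The dependence of $Z'$ on $\tau$.} For $\tau\in\mathcal E$ let $\omega_\tau(z)$ be the local inverse of $Z$ near $z_a$, and put
\[m_\tau(z):=(z-\omega_\tau(z))/\tau,\qquad Z'_\tau:=Z'(\omega_\tau(z_a))=1/(1-\tau m_\tau'(z_a)).\]
By Lemma \ref{regular} and \eqref{n-lower},
\begin{equation}\label{on-E}
\Lambda_\tau\le Cn,\qquad \frac\eta\tau=\frac{\sqrt3}{\ell_*}\bigl(1+O(1/\Lambda_\tau)\bigr),\qquad |Z_\tau'|\asymp\frac{\Lambda_\tau}n,\qquad L\asymp\ell_*\Lambda_\tau.
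\end{equation}
The same lemma shows that at each zero $z_b$ in the window,
\[m_\tau(z_b)=D_{1,b}-i\sqrt{3D_{2,b}}+O\bigl(1/(\ell_*\Lambda_\tau)\bigr),\]
where the main term is independent of $\tau$. Moreover, $|m_\tau''|\le C\ell_*^{-3}\Lambda_\tau^{-2}$ on the window.

Assume that $\mathcal E$ is not empty. It is compact, as $n\to1$ for $\tau\to0$. Let $\Lambda_\tau$ be maximal in $\tau'$, and put $\kappa:=-m_{\tau'}'(z_a)$. For $\tau\in\mathcal E$ choose a zero $z_b$ in both windows with $z_b-z_a\asymp\ell_*\sqrt{\Lambda_\tau}$. Taylor's formula for $m_\tau-m_{\tau'}$ on $[z_a,z_b]$ gives $|m_\tau'(z_a)+\kappa|\le C\ell_*^{-2}\Lambda_\tau^{-3/2}$. By \eqref{on-E} this means
\begin{equation}\label{logistic}
(1+\kappa\tau)Z_\tau'=1+O(\Lambda_\tau^{-1/2}),\qquad Z_\tau'=(1+\kappa\tau)^{-1}+O(n^{-1/2}).
\end{equation}

\emph{Step 2: The first integral.} On $\mathcal E$, Lemma \ref{regular}(2), \eqref{laplace}, and \eqref{Zprime} give
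\[\Delta\phi_a=\frac{\Im Z_\tau'}\eta+O\Bigl(\frac\tau{\Lambda_\tau}\sum_j\rho_j^{-3}\Bigr),\qquad G=\frac{\tau\Re Z_\tau'}{2\eta^2}\bigl(1+O(1/\Lambda_\tau)\bigr).\]
By the Cauchy--Schwarz inequality, $\sum_j\rho_j^{-3}\le\eta^{-2}\sqrt{\Lambda_\tau/\tau}$. We put $\lambda(\tau):=\ell_*^{-2}|\kappa+1/\tau|^{-1}$ and obtain from \eqref{on-E} and \eqref{logistic} that
\begin{align*}
\Delta\phi_a&=-\frac{\ell_*}{\sqrt3}\,\frac d{d\tau}\arg(1+\kappa\tau)+O(\tau^{-1/2}n^{-1}),\\
G&=\frac{\ell_*^2}6\,\frac d{d\tau}\ln\lambda(\tau)+O(n^{-3/2}).
\end{align*}
The argument of $1+\kappa\tau$ is monotone and varies by at most $\pi$. This proves the first claim.

\emph{Step 3: The second integral.} By \eqref{logistic}, $\lambda/C_0\le\Lambda_\tau\le C_0\lambda$ on $\mathcal E$ with an absolute constant $C_0$. If $\mathcal E$ is empty or $\lambda(\tau')\le6C_0\Lambda_0$, then $\Lambda_\tau$ is bounded, $G\le C/n^2$ everywhere, and the formula holds. Otherwise we use that $1+\kappa\tau'=1/Z'_{\tau'}$ has positive real part and modulus at least $1/2$. This shows that $\lambda$ increases on $(0,\tau']$ and that $\lambda\ge\lambda(\tau')/3$ on $[\tau',t]$. Choose $\tau_1<\tau'$ with $\lambda(\tau_1)=2C_0\Lambda_0$. On $\mathcal E\cap[\tau_1,t]$ we have $\Lambda_\tau\ge2\Lambda_0$, so $[\tau_1,t]\subset\mathcal E$ by continuity. On the rest of $\mathcal E$, $\lambda$ is increasing and $\lambda\asymp1$. Hence $\int_{\mathcal E}d\ln\lambda=\ln\Lambda_t+O(1)$, as required.

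\emph{Step 4: The lower bound.} Let $D_m(s)$ belong to $\phi(s,x)$. The logarithmic derivative $m$ of $T_sP$ solves $\partial_sm=-\frac12(m'+m^2)'$. Its Laurent expansion at $\phi_a(s,x)$ yields $\dot D_2=D_2^2-5D_4\ge-4D_2^2$. Hence $D_2(s)\le2/\ell_*^2$ for $0\le t-s\le\ell_*^2/8$. In the linearized system for the $a$-th particle, the diagonal coefficient is $-D_2(s)$ and the other ones are positive. So $J_{aa}\ge\exp(-\int_{t-\tau}^tD_2(s)\,ds)\ge e^{-1/4}$ for $\tau\le\ell_*^2/8$.
\end{proof}

\section{Estimates for the Gaussian process}

For $x\in C_N^A$ we define, with the Brownian motion from \eqref{SDE},
\begin{equation}\label{def-W}
W_t^a:=\sum_j\int_0^tJ_{aj}\bigl(t-s,\phi(s,x)\bigr)\,dB_s^j.
\end{equation}
For interior points $x$ this is the solution of \eqref{SDE-W}, by variation of constants. For a vector $\pi$ we write $\pi W_s:=\sum_i\pi_iW_s^i$. The next lemma rests on the convexity of the Calogero--Moser potential.

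\begin{lemma}\label{thomson}
For $s>0$ and all probability vectors $\pi,\pi'$,
\[\Var(\pi W_s-\pi'W_s)\le\sum_{i,j}(\pi_i\pi_j')^2\bigl(\phi_i(s,x)-\phi_j(s,x)\bigr)^2.\]
\end{lemma}

\begin{proof}
By continuity we may assume that $x$ is an interior point. Let $-\mathcal L_u$ be the Jacobian of $H$ at $\phi(u,x)$, so that $h\cdot\mathcal L_uh=\sum_{i<j}(h_i-h_j)^2/(\phi_i-\phi_j)^2$. As $H$ is a gradient, $\mathcal L^2-\dot{\mathcal L}$ is the Hessian of
\[\tfrac12\|H(y)\|^2=\sum_{i<j}(y_i-y_j)^{-2}\]
at $y=\phi(u,x)$. It is thus positive semidefinite.

The variance in question is $\sigma^2:=\int_0^s\|F_u\|^2du$ with $F_u^j:=\sum_i(\pi_i-\pi_i')J_{ij}(s-u,\phi(u,x))$. Let $h$ solve $\dot h+\mathcal Lh=F$ with $h(0)=0$. Then $(\pi-\pi')\cdot h(s)=\sigma^2$, and
\[\sigma^2=h(s)\cdot\mathcal L_sh(s)+\int_0^s\bigl(\|\dot h\|^2+h\cdot(\mathcal L^2-\dot{\mathcal L})h\bigr)du\ge h(s)\cdot\mathcal L_sh(s).\]
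Now apply the Cauchy--Schwarz inequality to $\sigma^2=\sum_{i<j}(\pi_i\pi_j'-\pi_j\pi_i')(h_i(s)-h_j(s))$.
\end{proof}

We now show that both the Gaussian term and a remainder of the size of the local spacing are small in the seminorm \eqref{Theta}.

\begin{lemma}\label{small}
Let $\tau>0$ and $p\ge4$, and let $x$ have distinct coordinates. Put $d_{ij}:=|x_i-x_j|$ and $e_j:=(\sum_{i\ne j}d_{ij}^{-2})^{-1/2}$. Let $U$ be a random vector which satisfies one of the following conditions.
\begin{enumerate}
\item[\rm(1)] $U$ is centered Gaussian, and $\Var(\pi U-\pi'U)\le\sum_{i,j}(\pi_i\pi_j'd_{ij})^2$ for all probability vectors $\pi,\pi'$.
\item[\rm(2)] $\|U_j\|_p\le e_j$ for all $j$.
\end{enumerate}
Then $\|\Theta(U)\|_p\le Cn^{-1/9}$, where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
Constants may depend on $p$. Let $\theta_j\in(-\pi/2,\pi/2]$ be the argument of $w+iv-x_j$ modulo $\pi$. Then $|\sin\theta_j|=v/r_j$ and $vd_{ij}=r_ir_j|\sin(\theta_i-\theta_j)|$. By Proposition \ref{cauchy},
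\begin{equation}\label{angles}
J_iJ_jd_{ij}^2\le\ell^2(\theta_i-\theta_j)^2,\qquad \sum_iJ_i^2d_{ij}^2\le r_j^2/n.
\end{equation}
We relabel such that $r_1\le\dots\le r_N$. Then $\max(n,j)\le Cr_j^2/\tau$, and $d_{ii'}\le2r_j$ for $i,i'\le j$. By \eqref{angles} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e-bound}
(1-J_j)e_j=e_j\sum_{i\ne j}J_i\le r_j/\sqrt n.
\end{equation}
The intervals with centers $x_j$ and lengths $\min(e_j,r_j)$ do not overlap. Comparison with the integral of $\tau|w+iv-u|^{-2}$ over these intervals gives
\begin{equation}\label{packing}
\sum_{j:\,r_j\ge R}J_j\min(e_j,r_j)\le C\tau/R\qquad(R>0).
\end{equation}

\emph{Step 1: The maximum in \eqref{Theta}.} We claim that
\begin{equation}\label{single}
\|U_j-\bar U\|_p\le Cr_j/\sqrt{\max(n,j)}.
\end{equation}
In case (1), $\Var(U_j-\bar U)\le r_j^2/n$ by \eqref{angles}. For the uniform distribution $\pi$ on $\{1,\dots,j\}$ we also have $\Var(U_j-\pi U)\le4r_j^2/j$ and $\Var(\pi U-\bar U)\le r_j^2/j$. This proves \eqref{single}.

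In case (2) we use
\[\|U_j-\bar U\|_p\le(1-J_j)e_j+\sum_{i<j}J_ie_i+\sum_{i>j}J_ie_i.\]
For $i>j$ we have $e_i\le2r_i$, so the last sum is $O(\tau/r_j)=O(r_j/\max(n,j))$ by \eqref{packing}. For $i\le j$ and $j\ge2$ we have $e_i\le2r_j/\sqrt{j-1}$. Together with \eqref{e-bound}, this settles the first term and bounds the middle sum by $Cr_j/\sqrt j$, which suffices for $n\le2$. For $n\ge2$ we have $J_i\le1/2$, hence $e_i\le2r_i$ by \eqref{e-bound}, and the middle sum is also $O(\tau/v)=O(r_j/n)$.

Summing the $p$-th powers in \eqref{single}, we see that the maximum in \eqref{Theta} has $L^p$-norm $O(n^{1/p-1/2})=O(n^{-1/4})$.

\emph{Step 2: The sum in \eqref{Theta}.} Let $K:=n^{1/8}$ and $F:=\{j:r_j>Kv\}$. For $j\notin F$ we have $J_j\ge c/(K^2n)$. So \eqref{single} gives
\[\sum_{j\notin F}J_j\|U_j-\bar U\|_p\le CK^3v\sqrt n\,G\le C\ell\nu\, n^{-1/8}.\]
For a set $A$ of indices, let $J(A)$ be its mass and $\bar U_A$ the $J$-weighted mean of $U$ over $A$. Then $J(F)|\bar U_F-\bar U|=|\sum_{j\notin F}J_j(U_j-\bar U)|$ obeys the same bound. It therefore remains to show, for $F\ne\emptyset$, that
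\begin{equation}\label{far}
\sum_{j\in F}J_j\|U_j-\bar U_F\|_p\le C\ell K^{-1}\ln(2n).
\end{equation}
In case (2), the left side is at most $2\sum_{j\in F}J_j(1-J_j)e_j$, and \eqref{e-bound} and \eqref{packing} apply.

In case (1), the $\theta_j$ with $j\in F$ are distinct points of an interval of length $\pi/K$. We bisect this interval repeatedly and identify each subinterval with the set of indices in $F$ whose angles it contains. By telescoping, the left side of \eqref{far} is at most
\[\sum_I\frac{2J(I')J(I'')}{J(I)}\,\|\bar U_{I'}-\bar U_{I''}\|_p,\]
where $I$ runs over the subintervals whose halves $I',I''$ are both occupied. By \eqref{angles}, the variance of $\bar U_{I'}-\bar U_{I''}$ is at most $\ell^2|I|^2/(J(I')J(I''))$, so each term is $O(\ell|I|)$. As $J_j\ge c\theta_j^2/n$, at most $Cn/\vartheta^2$ indices satisfy $|\theta_j|\ge\vartheta$. The choice $\vartheta=(nh)^{1/3}$ shows that the occupied intervals of length $h$ have total length at most $C\min(1/K,(nh)^{1/3})$. Summation over the dyadic values of $h$ gives \eqref{far}.
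\end{proof}

\section{Uniform strong limiting law for the root system $A_{N-1}$}

We can now prove the main result.

\begin{theorem}\label{main}
For $k_0>0$ and $1\le p<\infty$ there is a constant $C=C(p,k_0)$ with the following property. Let $N\ge2$, $x\in C_N^A$, and $k\ge k_0$. Let $(X_{t,k})_{t\ge0}$ be the solution of \eqref{SDE} with $X_{0,k}=\sqrt k\,x$, and let $W$ be given by \eqref{def-W}. Then for all $t>0$ and $a=1,\dots,N$,
\[\bigl\|X^a_{t,k}-\sqrt k\,\phi_a(t,x)-W_t^a\bigr\|_p\le C\,\frac{\ell_a(t,x)}{\sqrt k}.\]
\end{theorem}

\begin{proof}
We may assume $p\ge4$. Constants may depend on $p$ and $k_0$. We write $\epsilon:=k^{-1/2}$, $\tilde X_s:=\tilde X_{s,k}$, and $\phi_s:=\phi(s,x)$, and define $V$ and $M$ by
\[\tilde X_t=\phi_t+\epsilon W_t+\epsilon^2V_t,\qquad M:=\sup_{t>0,\ a}\ \|V_t^a\|_p/\ell_a(t,x).\]
We have to show that $M\le C$.

\emph{Step 1: It\^o's formula.} Fix $t$ and $a$, and write $\tau=t-s$. By the flow property, each smooth function of $\phi(t-s,y)$ is annihilated by $\partial_s+H(y)\cdot\nabla_y$ at interior points $y$. We apply It\^o's formula to $\phi_a(t-s,\tilde X_s)$ for $s<t$ and use Theorem \ref{existence}. As $\|J\|\le1$ and $|\Delta\phi_a|\le\tau^{-1/2}$, we may let $s\uparrow t$, and obtain
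\begin{equation}\label{ito}
V_t^a=\frac1\epsilon\int_0^t\bigl(J(\tau,\tilde X_s)-J(\tau,\phi_s)\bigr)\cdot dB_s+\frac12\int_0^t\Delta\phi_a(\tau,\tilde X_s)\,ds.
\end{equation}
In particular, $\|V^a_t\|_p\le C\sqrt t/\epsilon$. Since $\ell_a(t,x)\ge\sqrt{t/N}$ by \eqref{basic}, $M$ is finite.

\emph{Step 2: The local spacing.} Fix $0<s<t$, and take $\ell,n,\Theta$ at the deterministic point $(\tau,\phi_s)$. Put $\tilde\ell:=\ell_a(\tau,\tilde X_s)$ and
\[Y(u,y):=\bigl(1/\tau+D_2(t-u,y)\bigr)^{1/2}\qquad(0\le u\le s).\]
Then $Y(0,x)=1/\ell$ and $Y(s,\tilde X_s)=1/\tilde\ell$. At the point $(t-u,y)$, with $\ell':=\ell_a(t-u,y)$, Proposition \ref{improved}, \eqref{basic}, and the definition of $\nu$ give
\[\|\nabla D_2\|\le\frac C{\ell'(t-u)},\qquad |\Delta D_2|\le\frac C{\ell'(t-u)^{3/2}}.\]
As $Y\ge1/\ell'\ge(t-u)^{-1/2}$, it follows that
\[\|\nabla Y\|\le C(t-u)^{-1},\qquad |\Delta Y|\le C(t-u)^{-3/2}.\]
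It\^o's formula and the Burkholder--Davis--Gundy inequality thus yield $\|1/\tilde\ell-1/\ell\|_{2p}\le C\epsilon/\sqrt\tau$. Hence $\tilde\ell>2\ell$ has probability at most $C(\epsilon^2/n)^p$. As $\tilde\ell\le\sqrt\tau=\ell\sqrt n$, we get
\begin{equation}\label{spacing}
\|(\tilde\ell-2\ell)_+\|_p\le C\epsilon\,\ell\, n^{-1/2}.
\end{equation}

\emph{Step 3: The integrands.} We apply Lemma \ref{small} at the point $\phi_s$. By Lemma \ref{thomson}, $W_s$ satisfies condition (1). Moreover, $\|V_s^j\|_p\le M\ell_j(s,x)\le Me_j$, which is condition (2) up to the factor $M$. Hence
\[\|\Theta(\tilde X_s-\phi_s)\|_p\le Cb\,n^{-1/9},\qquad b:=\epsilon(1+\epsilon M).\]
Corollary \ref{stability} and \eqref{spacing} now give
\begin{align*}
\bigl\|\,\|J(\tau,\tilde X_s)-J(\tau,\phi_s)\|\,\bigr\|_p&\le Cn^{-1/2}\min(1,b\,n^{-1/9}),\\
\|\Delta\phi_a(\tau,\tilde X_s)-\Delta\phi_a(\tau,\phi_s)\|_p&\le C(n\tau)^{-1/2}\min(1,b\,n^{-1/9}).
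\end{align*}

\emph{Step 4: Conclusion.} Let $\ell_*=\ell_a(t,x)$. By \eqref{n-lower} and the substitution $\tau=\ell_*^2u$,
\begin{align*}
\int_0^tn^{-1}\min(1,b\,n^{-1/9})^2\,d\tau&\le C\ell_*^2\ln(1+b^2),\\
\int_0^t(n\tau)^{-1/2}\min(1,b\,n^{-1/9})\,d\tau&\le C\ell_*\ln(1+b).
\end{align*}
We insert these bounds and Proposition \ref{integrals} into \eqref{ito}, using the inequalities of Burkholder--Davis--Gundy and Minkowski. Taking the supremum over $t$ and $a$, we arrive at
\begin{equation}\label{bootstrap}
M\le C\bigl(1+\epsilon^{-1}\sqrt{\ln(1+b^2)}+\ln(1+b)\bigr).
\end{equation}
As $\ln(1+u)\le u$, this implies $M\le C_1(1+\epsilon M)$ with some $C_1=C_1(p,k_0)$. So $M\le2C_1$ if $\epsilon\le1/(2C_1)$. In the remaining range $1/(2C_1)\le\epsilon\le k_0^{-1/2}$, \eqref{bootstrap} gives $M\le C(1+\ln(1+M))$. As $M$ is finite, it is again bounded by a constant.
\end{proof}

\begin{remark}
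The order in $k$ cannot be improved. For $N=2$ and $x=0$, $(X^1_{t,k}-X^2_{t,k})/\sqrt2$ is a classical Bessel process of dimension $2k+1$. Hence
\[E(X^1_{t,k}-X^2_{t,k})=2\sqrt t\,\frac{\Gamma(k+1)}{\Gamma(k+1/2)}=2\sqrt{kt}+\frac{\sqrt t}{4\sqrt k}\,(1+o(1)),\]
while $\phi_1-\phi_2=2\sqrt t$ and $EW_t=0$.
\end{remark}

A first consequence is that all distances freeze at the same relative rate, however inhomogeneous the configuration is.

\begin{corollary}
In the situation of Theorem \ref{main}, for all $a<b$,
\[\Bigl\|\frac{\tilde X^a_{t,k}-\tilde X^b_{t,k}}{\phi_a(t,x)-\phi_b(t,x)}-1\Bigr\|_p\le\frac{C(p,k_0)}{\sqrt k}.\]
\end{corollary}

\begin{proof}
Both $\ell_a$ and $\ell_b$ are at most $\phi_a-\phi_b$. By Lemma \ref{thomson}, so is the standard deviation of $W^a_t-W^b_t$.
\end{proof}

\section{A central limit theorem for all multiplicities}

Let $\sigma_a(t,x)^2:=\Var W_t^a$, and recall $\Lambda_a(t,x)$ from \eqref{def-Lambda}.

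\begin{theorem}\label{CLT}
For all $N$, $a$, $t>0$, and $x\in C_N^A$,
\[\sigma_a^2=\tfrac16\,\ell_a^2\ln(2+\Lambda_a)+O(\ell_a^2)\qquad\text{and}\qquad\sigma_a^2\asymp\ell_a^2\ln(2+\Lambda_a).\]
Moreover, in the situation of Theorem \ref{main}, the standard normal variable $W^a_t/\sigma_a$ satisfies
\[\Bigl\|\frac{X^a_{t,k}-\sqrt k\,\phi_a(t,x)}{\sigma_a}-\frac{W^a_t}{\sigma_a}\Bigr\|_p\le\frac{C(p,k_0)}{\sqrt{k\ln(2+\Lambda_a)}}.\]
In particular, $(X^a_{t,k}-\sqrt k\,\phi_a)/\sigma_a$ tends to $N(0,1)$ in distribution, with convergence of all moments, along every sequence of data $(N,x,t,a,k)$ with $k\ge k_0$ and $k\ln(2+\Lambda_a)\to\infty$.
\end{theorem}

\begin{proof}
By \eqref{def-W}, $\sigma_a^2$ is the second integral in Proposition \ref{integrals}. This gives the first formula and, with the lower bound there, the second one. It remains to divide the estimate of Theorem \ref{main} by $\sigma_a$.
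\end{proof}

The approximating variables all come from one Gaussian process. The result therefore holds jointly for finitely many particles and times, with the correlations of $W$.

\begin{remark}
For $k=1/2,1,2$, Theorem \ref{CLT} is a statement about the eigenvalues $\lambda_1\ge\dots\ge\lambda_N$ of \eqref{matrix} with arbitrary $x$. Here $\phi(t,x)$ consists of the zeros of the expected characteristic polynomial. Every eigenvalue satisfies
\[\|\lambda_a-\phi_a(t,x)\|_p\le C(p)\,\ell_a\sqrt{\ln(2+\Lambda_a)},\]
and it is asymptotically normal as soon as $\Lambda_a\to\infty$.

In this case the variance has a familiar form. By \cite{Bi}, $\varrho:=\eta/(\pi t)$ is $N$ times the density at $\phi_a(t,x)$ of the free convolution of the empirical measure of $x$ with the semicircle law of variance $Nt$. Lemma \ref{regular}(2) shows that
\[\Var\lambda_a\sim\frac{\ln\Lambda_a}{2k\pi^2\varrho^2}.\]
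For $x=0$ and $\phi_a=2\sqrt{Nt}\cos\theta$ we have $\Lambda_a=2N\sin^3\theta$. For $k=1$ this gives the variances of Gustavsson \cite{G}, both in the bulk and near the edge.
\end{remark}

\begin{remark}
Let $x=0$ and $t=1+2sN^{-1/3}$. By \cite[Theorem 1.2]{GK}, the finite-dimensional distributions of
\[\sqrt2\,N^{1/6}\bigl(X^a_{t,k}-\sqrt k\,\phi_a(t,0)\bigr)\qquad(a\in\mathbb N,\ s\in\mathbb R)\]
converge to those of the Airy$_\infty$ line ensemble if first $k\to\infty$ and then $N\to\infty$. The inner limit is $\sqrt2N^{1/6}W^a_t$. In particular, $N^{1/6}\sigma_a$ is bounded in $N$. By Theorem \ref{CLT}, the same limit is thus obtained when $k,N\to\infty$ at arbitrary rates, as expected in \cite[Remark 1.3]{GK}. For any other sequence of starting points, the joint limit is reduced in the same way to the limit of the linear system \eqref{SDE-W}.
\end{remark}

\begin{remark}
In contrast to \cite{AV,VW}, we take the supremum over $t$ outside the norm, and we do not treat the root systems $B_N$ and $D_N$. For those, the analogue of \eqref{QR} has order two, so Sections 2 and 3 would need a new argument.
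\end{remark}

\end{document}
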